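\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\mfm}{\mathfrak{M}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfb}{\mathfrak{B}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\mmax}{\mathrm{max}}
\newcommand{\mmin}{\mathrm{min}}
\newcommand{\lochom}{\mathcal{H}om}
\newcommand{\locend}{\mathcal{E}nd}

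\title{Quiver Moduli and Torus Fixed Loci in the ADHM Theory of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
ADHM invariants of a smooth projective curve are defined in every stability
chamber by means of three theorems of Diaconescu: the moduli space is
quasi-projective, it has an equivariant symmetric obstruction theory, and the
fixed locus of the antidiagonal torus is projective. This paper gives short
direct proofs of all three. Evaluation at finitely many points of the curve
embeds the moduli space as a closed subscheme of a moduli space of finite
dimensional quiver representations. Projectivity of the fixed locus then reduces
to a lemma on pairs of matrices, and no wallcrossing is needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth complex projective curve of genus $g$. Fix line bundles
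$M_1,M_2$ on $X$ and an isomorphism of $M=M_1\otimes M_2$ with $K_X^{-1}$, and
write $\CX=(X,M_1,M_2)$.

\begin{defi}\label{adhm}
An ADHM sheaf $\CE$ of type $(r,e)\in\IZ_{\geq1}\times\IZ$ consists of a vector
bundle $E$ of rank $r$ and degree $e$ and morphisms
\[
\Phi_i:E\otimes M_i\to E\quad(i=1,2),\qquad \phi:E\otimes M\to\CO_X,\qquad
\psi:\CO_X\to E
\]
such that
\begin{equation}\label{eq:adhm}
[\Phi_1,\Phi_2]+\psi\phi=0.
\end{equation}
Isomorphisms act as the identity on $\CO_X$.

Given $\delta\in\IR_{>0}$, put $\tau=(e+\delta)/r$. Then $\CE$ is
$\delta$-semistable if $\psi\neq0$ and every subbundle $0\neq E'\neq E$ preserved
by $\Phi_1,\Phi_2$ satisfies
\[
\deg E'+\delta\leq\tau\rk E'\ \text{ if }\ \mathrm{Im}(\psi)\subseteq E',\qquad
\deg E'\leq\tau\rk E'\ \text{ if }\ \phi(E'\otimes M)=0.
\]
It is $\delta$-stable if, in addition, these inequalities are strict. The
parameter $\delta$ is noncritical of type $(r,e)$ if the two notions agree.
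\end{defi}

The following is known about the moduli of these objects.
\begin{itemize}
\item For $\delta\gg0$ they were studied by Diaconescu in \cite{D1}, in connection
with local Donaldson--Thomas theory.
\item The theory for all $\delta$ was constructed in \cite{D2}. Quasi-projectivity
is deduced there from Schmitt's moduli spaces of quiver sheaves \cite{Schmitt}, by
a comparison of stability conditions. Projectivity of the fixed loci is deduced
from the properness of Schmitt's Hitchin morphism, an analysis of wallcrossing, and
a double induction on the rank and the chamber.
\item Kim \cite{Kim} extended the symmetric obstruction theory to other double
quivers. He also gave a direct proof of properness of fixed loci for stable
quasimaps, which correspond to the chamber $\delta\gg0$.
\end{itemize}

The goal of this paper is a simpler proof of the construction theorems of
\cite{D2}. It treats all chambers at once and uses no result of
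\cite{D1,D2,Kim,Schmitt}. No moduli space of semistable sheaves or Higgs sheaves is
needed. Apart from general facts about bundles, stacks and obstruction theories,
the only input is the invariant theory of finite dimensional quiver
representations, recalled in theorem (\ref{king}).

Several of the ideas have earlier sources. Evaluation at many points of a curve
goes back to Seshadri's construction of moduli of bundles \cite{Seshadri},
\cite[Ch.~5]{Newstead}. Nitsure \cite{Nitsure} adapted that construction to Higgs
bundles, and the estimates in section (\ref{bounds}) are modeled on these works.
The use of a functor from sheaves to quiver representations is due to
\'Alvarez-C\'onsul and King \cite{ACK}; for quiver sheaves see \cite{AC,MS}. The
matrix lemma (\ref{triang}) is a case of a theorem of Laffey and Guralnick
\cite{Laffey,Guralnick}, which Gan and Ginzburg \cite{GG} applied to the ADHM
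equation. The obstruction theory is obtained by dimensional reduction, as in
\cite{JT,Kinjo}; related global critical loci appear in \cite{KM,Tamagni}. What is
added here is a quiver for which one estimate proves both that stability is
preserved and that the image is closed, together with the observation that the
matrix lemma replaces the induction of \cite{D2}.

\subsection{Construction results}
Fix $(r,e)\in\IZ_{\geq1}\times\IZ$ and $\delta\in\IR_{>0}$. Let
$\mfm=\mfm^{ss}_\delta(\CX,r,e)$ be the groupoid of flat families of
$\delta$-semistable ADHM sheaves of type $(r,e)$. The three theorems below are
Theorems 1.2, 1.4 and 1.5 of \cite{D2}. Every parameter called noncritical there is
noncritical in the sense of definition (\ref{adhm}), by remark (\ref{noncrit}).

Section (\ref{stabsect}) contains two estimates, which are used in section
(\ref{quivsect}) to attach a stable quiver representation to each stable ADHM
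sheaf. Section (\ref{modsect}) shows that this assignment is a closed immersion of
moduli spaces, and proves the first result.

\begin{theo}\label{modthm}
For every $\delta>0$, $\mfm$ is an Artin stack of finite type over $\IC$. For
noncritical $\delta$ it is a quasi-projective scheme.
\end{theo}

The torus ${\bf T}=\IC^\times\times\IC^\times$ acts on $\mfm$ by
\[
(t_1,t_2)\cdot(E,\Phi_1,\Phi_2,\phi,\psi)=(E,t_1\Phi_1,t_2\Phi_2,t_1t_2\phi,\psi).
\]
Write ${\bf S}=\{(t^{-1},t)\}\subset{\bf T}$. In section (\ref{virsect}), $\mfm$ is
exhibited as a critical locus, which gives the second result.

\begin{theo}\label{virthm}
For noncritical $\delta$, the scheme $\mfm$ carries a ${\bf T}$-equivariant perfect
tangent-obstruction theory which is ${\bf S}$-equivariantly symmetric.
\end{theo}

The last result is proven in section (\ref{fixedsect}), independently of theorem
(\ref{virthm}).

\begin{theo}\label{fixedthm}
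For noncritical $\delta$, the fixed locus $\mfm^{\bf S}$ is a projective scheme
over $\IC$. Hence so is its closed subscheme $\mfm^{\bf T}$.
\end{theo}

Residual invariants are then defined by virtual localization \cite{GP}. They
coincide with those of \cite{D2}, by remark (\ref{sameinv}). The further results of
\cite{D2} that prepare for wallcrossing formulas are not treated here.

\medskip
{\bf Notation and Conventions}.
We write $X_S=X\times S$, and $F_x$ for the fiber of a bundle $F$ at a point $x$.
Choose nonzero rational sections of $M_1,M_2$. Then choose an effective divisor $Z$
of degree $z>0$, so large that these sections trivialize $M_1,M_2$ outside $Z$ and
embed $M_1^{-1}$, $M_2^{-1}$ and $M^{-1}$ in $\CO_X(Z)$. Set $F(k)=F(kZ)$. Thus
$F(k)=F$ outside $Z$, and the ADHM data may be viewed as maps
\[
\Phi_i:E\to E(1),\qquad\phi:E\to\CO_X(1).
\]
The letter $w$ denotes a word in $\Phi_1,\Phi_2$, possibly empty, and $|w|$ is its
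length. In a vector space of dimension at most $r$ with two endomorphisms, the
invariant subspace generated by a set of vectors $h$ is spanned by the $wh$ with
$|w|<r$. This will be used without comment.

\section{$\delta$-stability for ADHM sheaves}\label{stabsect}

\subsection{Subobjects and basic properties}
By an \emph{object} $\CF=(F,V)$ we mean a coherent sheaf $F$ and a vector space
$V\in\{0,\IC\}$, equipped with maps as in definition (\ref{adhm}) in which
$V\otimes\CO_X$ replaces $\CO_X$. A subobject is a pair $F'\subseteq F$,
$V'\subseteq V$ preserved by all the maps. The function
\[
\theta(\CF)=\deg F+\delta\dim V-\tau\rk F
\]
is additive in exact sequences, and it vanishes on ADHM sheaves $\CE=(E,\IC)$ of
type $(r,e)$.

Such a sheaf is semistable if and only if $\theta\leq0$ on all its subobjects, and
stable if and only if $\theta<0$ on the nonzero proper ones. Indeed, saturating a
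nonsaturated subobject increases $\theta$. The only nonzero proper saturated
subobjects not covered by the inequalities of definition (\ref{adhm}) are $(E,0)$,
where $\theta=-\delta$, and $(0,\IC)$, where $\theta=\delta$. The latter is a
subobject exactly when $\psi=0$.

The same description applies over any extension field of $\IC$. By additivity there
is a unique largest subobject maximizing $\theta$. So, by Galois descent,
semistability in a family can be tested on geometric fibers.

\begin{rema}\label{noncrit}
In \cite[Def.~4.3, 4.9]{D2}, a noncritical $\delta$ is one for which equality in
definition (\ref{adhm}) is numerically impossible, or one so large that no
semistable sheaf has a proper invariant subbundle containing $\mathrm{Im}(\psi)$.
Both alternatives exclude strictly semistable sheaves. For the second, note that if
$\CE$ is semistable and $\CE'$ is a nonzero proper subobject with $\theta(\CE')=0$,
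then $\CE'\oplus\CE/\CE'$ is semistable and has such a subbundle.
\end{rema}

\subsection{Boundedness results}\label{bounds}
Call an object $(F,V)$ \emph{admissible} if $F$ is locally free of rank at most $r$
and $\theta\leq0$ on all its subobjects. Semistable ADHM sheaves of type $(r,e)$ and
their subobjects are admissible. Fix an integer $b$ with
$bz>\max(\tau,z)+(r-1)z$.

\begin{lemm}\label{slope}
Every nonzero admissible object satisfies $\mu_\mmax(F)<bz$.
\end{lemm}

{\it Proof.}
Let $\mu_1>\dots>\mu_l$ be the Harder--Narasimhan slopes of $F$. Let $j$ be the
first index with $\mu_j-\mu_{j+1}>z$, or $j=l$ if there is none. The $j$-th step
$F'$ of the filtration is preserved by $\Phi_1,\Phi_2$, because
$\mathrm{Hom}(F',(F/F')(1))=0$. If $\mu_j>\max(\tau,z)$, then
$\mathrm{Hom}(F',\CO_X(1))=0$ as well, and $(F',0)$ is a subobject with $\theta>0$.
This is impossible, so $\mu_1\leq\mu_j+(r-1)z<bz$.

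\hfill$\Box$

On objects of rank at most $r$, the values of $\theta$ lie in finitely many cosets
of $\IZ$. Choose $0<\epsilon\leq1$ such that all negative values are at most
$-\epsilon$. For $n\geq0$ put
\[
\lambda=\tau+nz+1-g.
\]

\begin{lemm}\label{sections}
For all sufficiently large $n$, every admissible object with $\theta(\CF)<0$
satisfies
\[
h^0(F(n))+\delta\dim V-\lambda\rk F\leq-\epsilon.
\]
\end{lemm}

{\it Proof.}
If $H^1(F(n))=0$, the left side equals $\theta(\CF)$ by Riemann--Roch. Otherwise
there is a nonzero map $F(n)\to K_X$, whose kernel $F'(n)$ has rank $\rk F-1$. Lemma
(\ref{slope}) gives $H^0(F'(-b))=0$, so
\[
h^0(F(n))\leq g+h^0(F'(n))\leq g+(\rk F-1)(n+b)z.
\]
The left side is then at most $-nz$ plus a constant independent of $n$ and $\CF$.

\hfill$\Box$

Let $\mfb$ be the stack of bundles of type $(r,e)$ with $\mu_\mmax<bz$. It is an
open substack of finite type in the smooth Artin stack of all bundles on $X$. From
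now on fix $n$ so that lemma (\ref{sections}) holds, $\lambda>0$, and $E(n)$ is
globally generated with $H^1(E(n))=0$ for all $E$ in $\mfb$. Put
\[
p=h^0(E(n))=\lambda r-\delta,\qquad C=r(n+r+b)z.
\]
Finally, fix a set $D\subset X\setminus Z$ of $N$ distinct points, where
\begin{equation}\label{eq:N}
N>\max(2C,\ r\lambda C/\epsilon).
\end{equation}

\section{Quiver formulation}\label{quivsect}

\subsection{The evaluation functor}
Consider the quiver without relations whose representations
$\sigma=(V,H,(W_x)_{x\in D})$ consist of finite dimensional vector spaces, a linear
map $V\to H$ and, for each $x\in D$, linear maps
\[
H\to W_x,\qquad\Phi_{1,x},\Phi_{2,x}:W_x\to W_x,\qquad\phi_x:W_x\to V.
\]
An object $\CF$ with $F$ locally free determines, functorially, a representation
\[
\rho(\CF)=\big(V,\ H^0(F(n)),\ (F_x)_{x\in D}\big).
\]
Its arrows are $\psi:V\to H^0(F)\subseteq H^0(F(n))$, evaluation of sections at $x$,
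and the values of $\Phi_1,\Phi_2,\phi$ at $x$. Define
\[
\Theta(\sigma)=\dim H+\delta\dim V-\frac{\lambda}{N}\sum_{x\in D}\dim W_x.
\]
It vanishes on the dimension vector ${\bf d}=(1,p,r,\dots,r)$. A representation of
dimension ${\bf d}$ is called semistable if $\Theta\leq0$ on all its
subrepresentations, and stable if $\Theta<0$ on the nonzero proper ones.

\subsection{Comparison of stability conditions}
Say that a subspace $H\subseteq H^0(F(n))$ is \emph{cyclic} if the sections $wh$,
$h\in H$, span the generic fiber of $F$. The next lemma is the estimate mentioned in
the introduction.

\begin{lemm}\label{key}
Let $\CF=(F,V)$ be admissible, and let $\sigma=(V,H,(W_x))$ be a subrepresentation
of $\rho(\CF)$ with $H$ cyclic. Then
\[
\Theta(\sigma)<\dim H+\delta\dim V-\lambda\rk F+\epsilon.
\]
In particular, $\theta(\CF)<0$ implies $\Theta(\sigma)<0$.
\end{lemm}

{\it Proof.}
Choose a basis of the generic fiber among the $wh$ with $|w|<r$. Its exterior
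product is a nonzero section of $\det(F(n+r))$, which has degree at most $C$ by
lemma (\ref{slope}). Hence $W_x=F_x$ for at least $N-C$ points of $D$. The
inequality now follows from \eqref{eq:N}, and the last assertion from lemma
(\ref{sections}).

\hfill$\Box$

\begin{prop}\label{stable}
If $\CE$ is a $\delta$-stable ADHM sheaf of type $(r,e)$, then $\rho(\CE)$ is
stable.
\end{prop}

{\it Proof.}
Let $\sigma=(V,H,(W_x))$ be a nonzero proper subrepresentation. If $H=0$, then $V=0$
because $\psi\neq0$, and so $\Theta(\sigma)<0$. Suppose $H\neq0$. We may replace
each $W_x$ by the span of the values $(wh)(x)$, $h\in H$, since this does not
decrease $\Theta$.

Let $E'\subseteq E$ be the subbundle generically spanned by the $wh$. It is
preserved by $\Phi_1,\Phi_2$. If $V=\IC$, it contains the image of $\psi$. If $V=0$,
the sections $\phi wh$ of $\CO_X(n+r)$, $|w|<r$, vanish on $D$. They are therefore
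zero, so $\phi$ vanishes on $E'$. In both cases $\CE'=(E',V)$ is a nonzero
subobject, and lemma (\ref{key}) applies to $\sigma\subseteq\rho(\CE')$.

If $\CE'\neq\CE$, then $\theta(\CE')<0$ and hence $\Theta(\sigma)<0$. If $\CE'=\CE$,
then $\dim H\leq p-1$, because $\sigma$ is proper and $E(n)$ is globally generated.
In this case the lemma gives $\Theta(\sigma)<-1+\epsilon\leq0$.

\hfill$\Box$

\subsection{Moduli spaces of quiver representations}
Let $\Rep$ be the affine space of representations on
$(\IC,\IC^p,\IC^r,\dots,\IC^r)$, and let $G=GL_p\times(GL_r)^N$. Since $\dim V=1$,
this is the full group of changes of basis modulo scalars. We use the following
standard results, which hold for every finite quiver.

\begin{theo}\label{king}
$(i)$ {\rm(King \cite{King}).} The stable and the semistable representations form
open subsets $\Rep^s\subseteq\Rep^{ss}$ of $\Rep$. There is a good quotient
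$\Rep^{ss}\to\CQ$ by $G$, and $\CQ$ is projective over
$\CQ_0=\mathrm{Spec}\,\IC[\Rep]^G$. The set $\Rep^s$ is the preimage of an open
subscheme $\CQ^s\subseteq\CQ$, which is its geometric quotient.

$(ii)$ {\rm(Le Bruyn--Procesi \cite[Thm.~1]{LBP}).} The algebra $\IC[\Rep]^G$ is
generated by the traces along oriented cycles of positive length.
\end{theo}

King works with the opposite sign convention and with integral weights. Real weights
give nothing new: only the signs of $\Theta$ on the finitely many dimension vectors
bounded by ${\bf d}$ matter, and these signs are also realized by an integral
weight. Since stable representations have only scalar automorphisms, $G$ acts freely
on $\Rep^s$. Thus $\Rep^s\to\CQ^s$ is a principal $G$-bundle, by Luna's slice
theorem.

\section{Moduli stacks and torus actions}

\subsection{Embedding in the quiver moduli space}\label{modsect}
Let $\mfa$ be the stack of all ADHM sheaves whose underlying bundle lies in $\mfb$.
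It is affine and of finite type over $\mfb$, because homomorphisms between families
of bundles are represented by linear schemes and \eqref{eq:adhm} is a closed
condition. By lemma (\ref{slope}), $\mfm\subseteq\mfa$.

This inclusion is open. Indeed, for a family in $\mfa$, the subobjects with
$\theta>0$ satisfy $\tau\rk E'-\delta<\deg E'\leq bz\rk E'$. They are therefore
parameterized by closed subschemes of finitely many relative Quot schemes, and these
have closed image in the base. This proves the first assertion of theorem
(\ref{modthm}). The second follows from theorem (\ref{king}.$i$) and the next
result.

\begin{theo}\label{embedding}
For noncritical $\delta$, the functor $\rho$ induces a closed immersion
$\mfm\to\CQ$.
\end{theo}

{\it Proof.}
Let $Y\to\mfm$ be the principal $G$-bundle of bases of $H^0(E(n))$ and of the fibers
$E_x$, $x\in D$. By proposition (\ref{stable}), $\rho$ defines an equivariant
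morphism
\[
j:Y\to\Rep^{ss}
\]
with image in $\Rep^s$. It suffices to show that $j$ is a closed immersion. For then
$\mfm=[Y/G]$ is a closed subscheme of $\CQ^s$, and it is closed in $\CQ$ because a
good quotient maps closed invariant sets to closed sets. We show that $j$ is a proper
monomorphism, which is enough by \cite[18.12.6]{EGA}.

{\bf Step 1.} \emph{$j$ is a monomorphism.}
Take two points $\CE,\CE'$ of $Y$, over a scheme $S$ of finite type, with the same
image. The bases give surjections $q:\CO^p\to E(n)$ and $q':\CO^p\to E'(n)$ on $X_S$
which agree along $D\times S$. So $q'$ maps the bundle $L=\mathrm{Ker}(q)$ into
$E'(n)(-D)$. On each closed fiber, $L$ is a subsheaf of a trivial bundle and has
degree at least $-C$. Hence
\[
\mu_\mmin(L)\geq-C>C-N>\mu_\mmax(E'(n)(-D)).
\]
Thus $\mathrm{Hom}(L,E'(n)(-D))$ vanishes on the fibers, and by base change it
vanishes on $X_S$. By symmetry, $q$ and $q'$ have the same kernel.

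So there is a unique isomorphism $E\simeq E'$ respecting the bases. It respects
$\psi$, which is one of the arrows. The maps $(\Phi_i-\Phi_i')q$ and
$(\phi-\phi')q$ take values in $E(n+1)(-D)$ and $\CO(n+1)(-D)$. These bundles have no
nonzero sections on the fibers, so the maps are zero. Hence $j$ is a monomorphism.
In particular it is separated and quasi-finite, and $Y$ is a scheme
\cite[Thm.~A.2]{LMB}.

{\bf Step 2.} \emph{Construction of a limit.}
For schemes of finite type over $\IC$, the valuative criterion may be checked with
$R=\IC[[t]]$ and $\IK=\IC((t))$. Take a $\IK$-point $\CE_\IK$ of $Y$ whose image
extends to an $R$-point of $\Rep^{ss}$. Its bases span lattices
\[
\sigma_R=(R,H_R,(W_{x,R}))\subset\rho(\CE_\IK)
\]
which are preserved by all arrows and have semistable reduction
$\sigma_0=(\IC,H_0,(W_{x,0}))$.

The subrepresentation of $\sigma_0$ generated by $\IC$ and $H_0$ would have
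$\Theta>0$ if it were proper. So it is all of $\sigma_0$, and Nakayama's lemma shows
that
\begin{equation}\label{eq:span}
W_{x,R}\ \text{ is spanned by the }\ (wh)(x),\quad h\in H_R,\ |w|<r.
\end{equation}

Let $A$ be the local ring of $X_R$ at the generic point of the closed fiber $X_0$.
For $k\geq0$, let $\Lambda_k$ be the $A$-span of the $wh$ with $h\in H_R$ and
$|w|\leq k$. It is a lattice in the generic fiber of $E_\IK$, since $E_\IK(n)$ is
globally generated. The local sections of $E_\IK$ lying in $\Lambda_r$ form a
reflexive coherent sheaf $E_R$ on the regular surface $X_R$, as in
\cite[Prop.~6]{Langton}. So $E_R$ is a vector bundle extending $E_\IK$, and its
restriction $E_0$ to $X_0$ has type $(r,e)$.

The $wh$ with $|w|\leq r$ are sections of $E_R(n+r)$ which generate $E_0(n+r)$
generically. Since $\deg E_0(n+r)\leq C<N$, they generate it at some $x\in D$. Their
values along $x\times\mathrm{Spec}\,R$ lie in $W_{x,R}$. By \eqref{eq:span}, those
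with $|w|<r$ already generate $E_R$ at the point $x\in X_0$, and hence at the generic
point of $X_0$. This means that $\Lambda_{r-1}=\Lambda_r$, and so
\[
\Phi_i\Lambda_r=\Phi_i\Lambda_{r-1}\subseteq\Lambda_r.
\]
Also $\psi\in H_R\subseteq\Lambda_r$. Finally, for $|w|<r$ the section
$\phi wh\in H^0(\CO_X(n+r))\otimes\IK$ has all its values along $D$ in $R$. The
evaluation map $H^0(\CO_X(n+r))\to\IC^D$ is injective, so this section lies in
$H^0(\CO_X(n+r))\otimes R$. Hence $\phi\Lambda_r\subseteq A$.

The maps $\Phi_1,\Phi_2,\phi,\psi$ are thus regular in codimension one on $X_R$, and
so everywhere. They define a family $\CE_R$ of ADHM sheaves. We have
$H_R\subseteq H^0(E_R(n))$, and \eqref{eq:span} gives $W_{x,R}\subseteq(E_R)_x$ for
all $x\in D$. Reducing these inclusions modulo $t$ yields a morphism of
representations
\[
u:\sigma_0\to\rho(\CE_0).
\]
It is the identity on $\IC$, and $u(H_0)$ is cyclic by construction.

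{\bf Step 3.} \emph{The limit lies in $Y$.}
Suppose $\CE_0$ is not semistable, and choose a subobject on which $\theta$ is
maximal. By maximality it is saturated and the quotient $\CF$ is admissible. Moreover
$\theta(\CF)<0$. By lemma (\ref{key}), the image of
$\sigma_0\to\rho(\CE_0)\to\rho(\CF)$ has $\Theta<0$. This is impossible for a
quotient of the semistable representation $\sigma_0$.

So $\CE_0$ is semistable, hence stable, and $\rho(\CE_0)$ is stable by proposition
(\ref{stable}). The image of $u$ is nonzero and has $\Theta\geq0$, so $u$ is
surjective. It is then an isomorphism, both sides having dimension ${\bf d}$. By base
change and Nakayama's lemma, $\sigma_R=\rho(\CE_R)$. Thus $\CE_R$, with the given
bases, is the required $R$-point of $Y$.

\hfill$\Box$

\subsection{Virtual smoothness}\label{virsect}
For $E$ in $\mfb$ put $P=\lochom(E\otimes M_1,E)\oplus E$. The trace pairing and the
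isomorphism $M\simeq K_X^{-1}$ give
\[
P^\vee\otimes K_X=\lochom(E\otimes M_2,E)\oplus\lochom(E\otimes M,\CO_X).
\]
Choose $m>0$ such that $H^1(P(m))=0$ for all $E$ in $\mfb$. Then
\[
\partial:B^0=H^0(P(m))\longrightarrow B^1=H^0(P(m)/P)
\]
is a map of vector bundles on $\mfb$. After pullback to any affine scheme $S$, its
kernel is $H^0(X_S,P)$ and its cokernel is $H^1(X_S,P)$. Let $\mfn$ be the total
space of $B^0\oplus(B^1)^\vee$, a smooth stack of finite type, and define
\[
f:\mfn\to\IC,\qquad f(E,a,c)=c(\partial a).
\]

\begin{lemm}\label{crit}
The critical locus of $f$, with its natural stack structure, is $\mfa$.
\end{lemm}

{\it Proof.}
Let $y=(E,a,c)$ be a point of $\mfn$ over an affine scheme $S$. As $\mfn$ is smooth,
$y$ is critical if and only if $f(\tilde y)=f(y)$ for every extension $\tilde y$ of
$y$ to $S[\eta]$, where $\eta^2=0$.

Extensions with $E$ fixed give the equations $\partial a=0$ and $c\,\partial=0$. The
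first says that $a$ is a section $(\Phi_1,\psi)$ of $P$. The second says that $c$ is
a linear form on $H^1(X_S,P)$. By Serre duality, this is a section $(\Phi_2,\phi)$ of
$P^\vee\otimes K_X$.

Assume these equations, and let $\tilde y=(\tilde E,\tilde a,\tilde c)$ be arbitrary.
The deformation $\tilde E$ has a class $\alpha\in H^1(X_S,\locend(E))$, and every
class occurs. We have $\partial\tilde a=\eta\,o$ for some $o\in B^1$. By the snake
lemma, the image of $o$ in $H^1(X_S,P)$ is, up to sign, the obstruction to extending
the section $a$. This obstruction is the cup product
$\alpha\cdot a=([\alpha,\Phi_1],\alpha\psi)$. Writing $\int$ for the trace map on
$H^1(X_S,K_X)$, we obtain
\[
f(\tilde y)=\pm\eta\int\Big(\tr\big(\Phi_2[\alpha,\Phi_1]\big)+\phi\alpha\psi\Big)
=\pm\eta\int\tr\Big(\alpha\big([\Phi_1,\Phi_2]+\psi\phi\big)\Big).
\]
By Serre duality, this vanishes for all $\alpha$ if and only if \eqref{eq:adhm}
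holds.

\hfill$\Box$

{\it Proof of theorem (\ref{virthm}).}
Let ${\bf T}$ act on the two summands of $B^0$ with weights $t_1,1$, and on those of
$(B^1)^\vee$ with weights $t_2,t_1t_2$. This extends the action on $\mfm$, and $f$ has
weight $\chi=t_1t_2$. Remove from $\mfn$ the closed set $\mfa\setminus\mfm$ and the
closed set of points with positive dimensional stabilizer. Neither meets $\mfm$, which
is a scheme. What remains is a smooth ${\bf T}$-invariant Deligne--Mumford stack $U$.

By lemma (\ref{crit}), $\mfm\subset U$ is the zero scheme of the invariant section
$df$ of $\chi\otimes\Omega_U$. If $I$ denotes its ideal, there is a
${\bf T}$-equivariant commutative square
\[
\begin{CD}
\chi^{-1}\otimes T_U|_\mfm @>{\mathrm{Hess}(f)}>> \Omega_U|_\mfm\\
@V{df}VV @|\\
I/I^2 @>{d}>> \Omega_U|_\mfm
\end{CD}
\]
whose left arrow is surjective. The bottom row is the truncated cotangent complex of
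$\mfm$. So the top row is an equivariant perfect obstruction theory \cite{BF1}, and
its dual is the tangent-obstruction complex. The character $\chi$ is trivial on
${\bf S}$ and the Hessian is a symmetric form. Hence the theory is
${\bf S}$-equivariantly symmetric in the sense of \cite[Sect.~1]{BF2}.

\hfill$\Box$

\begin{rema}\label{sameinv}
Give $P$ the weights $t_1,1$. In the equivariant $K$-theory of $\mfm$ we have
$T_U=-R\Gamma(\locend(E))+B^0+\chi(B^1)^\vee$. By Serre duality the virtual tangent
class $T_U-\chi T_U^\vee$ equals
\[
-R\Gamma(\locend(E))+R\Gamma(P)+\chi R\Gamma(P^\vee\otimes K_X)
-\chi R\Gamma(\locend(E)\otimes K_X).
\]
This is the class given by the deformation complex of \cite{D2}. It determines the
virtual normal bundles of the fixed loci, and also their virtual cycles, by Siebert's
formula \cite{Siebert}. So the residual invariants are those of \cite{D2}.
\end{rema}

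\section{Properness of torus fixed loci}\label{fixedsect}

\subsection{Commutators of rank one}
The following lemma is due to Laffey and Guralnick \cite{Laffey,Guralnick}. We
include its well known short proof; compare \cite{CLR}.

\begin{lemm}\label{triang}
Let $A_1,A_2$ be nilpotent endomorphisms of a finite dimensional vector space, with
$\rk[A_1,A_2]\leq1$. Then both are strictly upper triangular in some basis.
\end{lemm}

{\it Proof.}
The hypotheses pass to invariant subspaces and quotients. So it suffices to find a
nonzero proper common invariant subspace when the dimension is at least two. We may
assume $A_1\neq0$, so that $\mathrm{Ker}(A_1)$ and $\mathrm{Im}(A_1)$ are nonzero and
proper.

If $A_2$ does not preserve $\mathrm{Ker}(A_1)$, there is $v\in\mathrm{Ker}(A_1)$ with
$[A_1,A_2]v=A_1A_2v\neq0$. This vector spans the image of the commutator, which
therefore lies in $\mathrm{Im}(A_1)$. Then $A_2A_1=A_1A_2-[A_1,A_2]$ shows that $A_2$
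preserves $\mathrm{Im}(A_1)$.

\hfill$\Box$

\subsection{The antidiagonal fixed locus}
\

{\it Proof of theorem (\ref{fixedthm}).}
The fixed locus is a closed subscheme of $\mfm$. By theorems (\ref{embedding}) and
(\ref{king}.$i$) it is projective over $\CQ_0$. We show that each of its closed points
$\CE$ maps to the class of the zero representation.

For every $t\in\IC^\times$, $\CE$ is isomorphic to $(t^{-1},t)\cdot\CE$. Hence, for
$x\in D$, each $\Phi_{i,x}$ is conjugate to all its nonzero multiples, and so is
nilpotent. By \eqref{eq:adhm}, the commutator
$[\Phi_{1,x},\Phi_{2,x}]=-\psi_x\phi_x$ has rank at most one. Lemma (\ref{triang})
provides a basis of $E_x$ in which $\Phi_{1,x}$, $\Phi_{2,x}$, and therefore also
$\psi_x\phi_x$, are strictly upper triangular. Consequently
\[
\tr(w_x)=0\quad\text{for }|w|>0,\qquad
\phi_xw_x\psi_x=\tr(w_x\psi_x\phi_x)=0\quad\text{for all }w.
\]

An oriented cycle of the quiver either stays at one vertex $W_x$ or passes through
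$V$. In the first case its trace is some $\tr(w_x)$. In the second it is a product of
scalars $\phi_xw_x\psi_x$. So all these traces vanish, and the claim follows from
theorem (\ref{king}.$ii$).

The projective morphism $\mfm^{\bf S}\to\CQ_0$ therefore factors through a closed
subscheme supported at one point. Such a subscheme is finite over $\IC$, so
$\mfm^{\bf S}$ is projective over $\IC$.

\hfill$\Box$

\end{document}
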